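# Resistance Noise of Random Networks in the Linear Regime: Determination of the Critical Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a resistor network where defects are generated and recovered at random, the relative variance of the resistance diverges at the percolation threshold. Simulations have assigned the exponent $k\simeq3.1$ to this divergence. Here it is proved that, for a large periodic $N\times N$ square network, the relative variance lies between two constant multiples of $(\xi/N)^2$, where $\xi$ is the correlation length. The lower bound holds at every defect fraction close to the threshold. The upper bound holds outside a set of defect fractions of arbitrarily small logarithmic density, and without exception if the conductivity follows a power law. Consequently the only possible value of the noise exponent is $k=2\nu$, which is $8/3$ for the accepted value $\nu=4/3$. The main step is a proof that $\xi$, defined by connectivity alone, is also the scale of electrical homogeneity.

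## I. INTRODUCTION

Resistance noise is a sensitive probe of damage in disordered conductors. When each resistor of a diluted planar network fluctuates slightly, the relative noise diverges at the threshold with an exponent close to $1.12$ [1]. Other exponents arise when the resistors are switched off and on [2]. Pennetta and coworkers described this situation by a competition between defect generation and defect recovery [3–5]. In the linear regime their simulations gave

$$\Sigma_0\equiv\frac{\langle\Delta R^2\rangle}{\langle R\rangle^2}\sim|p-p_c|^{-k},\qquad \Sigma_0\sim\langle R\rangle^{s},\tag{1}$$

where $p$ is the average defect fraction. The values reported are $k=3.1$ and $s=2.6$ in the review [3], and $k=3.2\pm0.1$ in Ref. [5].

The usual picture of self-averaging [6] suggests instead $\Sigma_0\sim(\xi/N)^2$, because the sample consists of $(N/\xi)^2$ nearly independent blocks. This picture assumes that blocks of size $\xi$ have comparable conductances and that the dissipation does not concentrate on a few of them. Neither assumption is evident.

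Rigorous variance estimates with the correct dependence on $N$ are known for networks without insulating bonds [7,8]. Quantitative homogenization is known on percolation clusters at fixed $p$ [9]. These works do not determine the behavior as $p\to p_c$. More recently, the homogenization length has been bounded by a power of the contrast [10], resistances have been controlled exactly at the threshold of the triangular lattice [11], and the conductivity exponent has been found in high dimensions [12]. I know of no earlier rigorous determination of $k$.

In this paper the law $\Sigma_0\asymp(\xi/N)^2$ is proved, in the sense stated at the beginning of Sec. III. The proof adapts a path-length argument of Bollobás and Riordan [13], uses the sharp noise sensitivity of percolation [14,15], and combines hole filling with concentration as in stochastic homogenization [8,16].

## II. THEORY

### A. The model

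Unit resistors occupy the bonds of an $N\times N$ square lattice. At vanishing bias, one iteration of the dynamics of Ref. [3] breaks each active bond with probability $W_D$ and then recovers each broken bond with probability $W_R$. In the steady state the bonds are therefore independent, and each is broken with probability

$$p=\frac{W_D(1-W_R)}{W_R+W_D(1-W_R)}.$$

Write $p=1/2-\delta$ and denote this distribution by $P_\delta$.

We take periodic boundary conditions and insert an electromotive force $a(e)=1/N$ in each horizontal bond. Let $Z$ be the space of *flows*, that is, divergence-free currents vanishing on broken bonds. Its scalar product is $(I,I')=\sum_eI(e)I'(e)$, and $|I|_S$ is the norm restricted to a set $S$ of bonds.

By Kirchhoff's laws, the current $J$ is the orthogonal projection of $a$ on $Z$. The conductance is $G=|J|^2\le1$. Averages of $R=1/G$ are conditioned on $G>0$. The conductivity $\sigma(\delta)=\liminf_N\langle G\rangle$ is nondecreasing in $\delta$.

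Let $\Lambda_r(x)=x+[-r,r]^2$, and let $A_r(x)$ be the annulus between $\Lambda_r(x)$ and $\Lambda_{2r}(x)$. A *dual path* moves between adjacent faces and *uses* the bonds it crosses. It is *insulating* if all of them are broken. Paths are regarded as curves, and a partly traversed bond counts as used. The letters $c,C$ denote positive constants independent of $\delta$ and $N$, and $\asymp$ means equality up to such constants.

### B. Known results on percolation

Let $\xi=\xi(\delta)$ be Kesten's correlation length, an integer which is nonincreasing in $\delta$. Besides the Harris and van den Berg–Kesten (BK) inequalities [17], we use three facts. The first two are from Ref. [18].

**(P1)** Up to scales of order $\xi$, a rectangle of fixed shape has an active crossing in either direction with probability at least $c$, and likewise an insulating one. An arm from distance $r$ to $r'\le\xi$ has probability at most $C(r/r')^c$. For every $r$, a $6r\times r$ rectangle lacks an active lengthwise crossing with probability at most $Ce^{-cr/\xi}$.

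**(P2)** Let $\alpha(r)$ be the probability at the threshold of four alternating arms from a bond to distance $r$. Then $\delta\xi^2\alpha(\xi)\asymp1$ and, for $r\le r'$,

$$c(r'/r)^c\le \frac{r'^2\alpha(r')}{r^2\alpha(r)}\le C(r'/r)^2 .$$

In particular $\xi\le\delta^{-C}$ for small $\delta$, and $\xi(\delta/K)\ge cK^{1/2}\xi(\delta)$ for $K\ge1$. Below $\xi$, the four-arm probability is at most $C\alpha(r)$, and three alternating half-plane arms from $r$ to $r'$ have probability at most $C(r/r')^2$.

**(P3)** Let $\omega^u$ be obtained from a threshold configuration $\omega$ by resampling each bond with probability $u$. For an increasing indicator function $f$,

$$\mathrm{Cov}\,[f(\omega),f(\omega^{v})]=\tfrac14\int_v^1\sum_eP(e\text{ is pivotal in both }\omega\text{ and }\omega^u)\,du .$$

If $\pi_r(u)$ is the probability of four arms to distance $r$ in both $\omega$ and $\omega^u$, then

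$$r^2\int_\delta^1\pi_r(u)\,du\le C\min\{1,(\xi(\delta)/r)^c\}.$$

This is the sharp noise sensitivity theorem [14], in the form of Ref. [15], Secs. 2.1 and 3. It holds on the square lattice.

### C. Cost of a family of paths

For a family $\Gamma$ of active paths, or of dual paths, define the *cost*

$$\mathcal K(\Gamma)=\min\sum_{e\ \rm active}\mathrm{Prob}(\gamma\text{ uses }e)^2 ,$$

where the minimum is over all ways of choosing $\gamma\in\Gamma$ at random. An empty family has infinite cost. This is a form of extremal length [19]. It obeys three elementary rules.

*Gluing.* Suppose that from any paths $\gamma_i\in\Gamma_i$, $i\le q$, one can form a member of $\Gamma$ whose active bonds all lie in $\bigcup\gamma_i$. Then $\mathcal K(\Gamma)\le q^2\max_i\mathcal K(\Gamma_i)$, by the triangle inequality.

*Splitting.* If every member of $\Gamma$ contains a member of some $\Gamma_i$, $i\le q$, then $\min_i\mathcal K(\Gamma_i)\le q^2\mathcal K(\Gamma)$. To see this, condition on the most likely index.

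*Averaging.* If the paths of $\Gamma$ use only bonds of $S$ and $I\in Z$, then some $\gamma\in\Gamma$ has $\sum_{e\in\gamma}|I(e)|\le\mathcal K(\Gamma)^{1/2}|I|_S$, by the Cauchy–Schwarz inequality.

For a $6r\times r$ rectangle, let $\mathcal R_r$ be the cost of the active lengthwise crossings and $\mathcal D_r$ that of the dual lengthwise crossings. By Thomson's principle, $\mathcal R_r$ is the resistance between the short sides. The level line of the potential at a uniformly random height shows that the dual crossings between the long sides have cost at most $1/\mathcal R_r$.

The next lemma is a standard renormalization, in the spirit of Ref. [20].

**Lemma 1.** *There is $\varepsilon_0>0$ with the following property. Let $\mathcal K_r$ stand for either $\mathcal R_r$ or $\mathcal D_r$. If $P_\delta(\mathcal K_b>u)\le\varepsilon_0$ for some $b$ and $u$, then*

$$P_\delta(\mathcal K_r>Cu)\le Ce^{-cr/b}\quad\text{for all }r.$$

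*Moreover, $\sigma\ge c/u$ in the first case, and $\limsup_N\langle G\rangle\le Cu$ in the second.*

*Proof.* Tile the plane by squares of side $b$. Call a square good if a horizontal and a vertical $6b\times b$ rectangle, placed centrally over it, both have cost at most $u$. The crossings attached to neighboring good squares intersect.

For small $\varepsilon_0$, the good squares dominate a site percolation of high density [21]. By the Peierls argument, except with probability $Ce^{-cr/b}$, there are $q\ge cr/b$ disjoint chains of good squares running lengthwise through the middle of the $6r\times r$ rectangle. Choose one chain uniformly, and choose optimal random crossings along it. Each bond belongs to a bounded number of the small rectangles, so the cost is at most $Cq^{-2}(r/b)^2u\le Cu$.

On the torus, glue a bounded number of rectangles with $r\simeq N/20$. This succeeds with probability tending to one. In the first case we obtain a random active loop winding once horizontally. Its mean current $I$ satisfies $1=(a,I)=(J,I)\le\sqrt{CuG}$. In the second case we obtain a random dual loop winding once vertically. The current through it is $G$, so averaging gives $G\le\sqrt{CuG}$. ∎

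A single self-avoiding crossing costs at most $Cb^2$. Taking $b=C\xi$ and using (P1) and (P2), we obtain

$$\sigma(\delta)\ge c\,\xi^{-2}\ge c\,\delta^{C}.\tag{2}$$

## III. RESULTS

**Theorem.** *There are constants $c,\delta_0>0$, $K>1$ and a finite nondecreasing function $\Phi$ such that, for $0<\delta\le\delta_0$,*

$$c\,\xi^2\le\liminf_{N\to\infty}N^2\Sigma_0\le\limsup_{N\to\infty}N^2\Sigma_0\le\Phi(\Theta)\,\xi^2,\qquad \Theta(\delta)=\frac{\sigma(K\delta)}{\sigma(\delta/K)}.\tag{3}$$

Write $\chi(\delta)=\limsup_NN^2\Sigma_0$ for the noise amplitude. The upper logarithmic density of a set $E$ is

$$\limsup_{\delta\to0}\frac1{\ln(1/\delta)}\int_{E\cap[\delta,\delta_0]}\frac{du}{u}.$$

**Corollary.**

(i) *For every $\varepsilon>0$ there is $C_\varepsilon$ such that $c\xi^2\le\chi\le C_\varepsilon\xi^2$ outside a set of upper logarithmic density at most $\varepsilon$.*

(ii) *If the noise exponent exists, meaning $\chi=\delta^{-k+o(1)}$, then $\xi=\delta^{-\nu+o(1)}$ with $k=2\nu$.*

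(iii) *If $\sigma\asymp\delta^\mu$, which is the resistance law adopted in Ref. [3], then $\chi\asymp\xi^2$ for all small $\delta$. If $\nu$ exists, Eq. (1) then holds with $k=2\nu$ and $s=2\nu/\mu$.*

Throughout the proof, $n=N/\xi$. The bonds are partitioned into at most $Cn^2$ *cells* $B_z\subset\Lambda_\xi(z)$, whose centers $z$ form a grid with spacings of order $\xi$. A superscript $z$ denotes a quantity computed after breaking all the bonds of $B_z$.

### A. The lower bound

Let $N\ge10\xi$, and let $I_z$ be the indicator that no active path crosses $A_\xi(z)$. By (P1), $\langle I_z\rangle\ge c$. When $I_z=1$ the cell carries no current, so $G=G^z$. Since $G^z$ is increasing and $I_z$ is decreasing in the set of active bonds, the Harris inequality gives

$$\langle GI_z\rangle=\langle G^zI_z\rangle\le\langle G^z\rangle\langle I_z\rangle .$$

Using the potential of the full network as a trial potential gives $G^z\le G-|J|^2_{B_z}$. Hence $-\mathrm{Cov}(G,I_z)\ge c\langle|J|^2_{B_z}\rangle$. Summing over the cells,

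$$-\mathrm{Cov}\Big(G,\sum_zI_z\Big)\ge c\langle G\rangle .$$

Each $I_z$ is independent of all but a bounded number of the others, so $\mathrm{Var}\sum_z I_z\le Cn^2$. The Cauchy–Schwarz inequality yields

$$\mathrm{Var}\,G\ge c\,(\xi/N)^2\langle G\rangle^2.\tag{4}$$

The same proof applies to a square sample between two electrodes.

### B. Electrical homogeneity above the correlation length

The aim of this subsection is to prove that, with $\lambda_+=C\sigma(K\delta)$ and $\lambda_-=c\,\sigma(\delta/K)$,

$$P_\delta(\mathcal R_r>1/\lambda_-)+P_\delta(\mathcal D_r>\lambda_+)\le Ce^{-cr/\xi}\quad\text{for all }r.\tag{5}$$

The mechanism is the following. If high resistances occur with a small but fixed probability, then some blocks are surrounded by poorly conducting barriers. After a few more bonds are broken, the surviving paths cannot avoid these blocks.

We begin with a geometric fact. Subcurves are called disjoint when their parameter intervals are disjoint.

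**Lemma 2.** *There are an integer $i_0$ and a finite family $\mathcal Q$ of rectangles, possibly tilted, strictly longer than wide and of diameter at most $1/10$, with the following property. Every curve in $[-2,2]^2$ of diameter at least $1/4$ either crosses some $Q\in\mathcal Q$ lengthwise, or has $8^i$ disjoint subcurves of diameter at least $10\cdot2^{-i}$ for some $5\le i\le i_0$.*

*Proof.* Enumerate the rectangles of this kind with rational corners. If the claim fails, there is a counterexample $\gamma_j$ for $i_0=j$ and the first $j$ rectangles. For each $\epsilon>0$, the number of disjoint subcurves of $\gamma_j$ of diameter at least $\epsilon$ is bounded uniformly in $j$. Such curves admit equicontinuous parametrizations [22], so a subsequence converges uniformly.

Take a shortest parameter interval on which the limit has diameter $1/20$. Only its two end times realize this distance. The extent of this subcurve perpendicular to its chord is therefore strictly less than $1/20$. Hence some rectangle of the enumeration is crossed lengthwise by every sufficiently close curve, which is a contradiction. ∎

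**Lemma 3.** *There is $\eta>0$ with the following property. For every sufficiently large power of two $M_0$, there are $M_1$ and $C_1$ such that, for all small $\delta$ and all $t>0$, the condition*

$$P_\delta(\mathcal R_{10M_1\xi}>1/t)>\varepsilon_0\tag{6}$$

*implies the existence of an integer $b\in[M_0\xi,M_1\xi]$ for which the dual circuits around $A_b(0)$ have cost at most $C_1t$ with probability at least $\eta$.*

It is essential that $\eta$ does not depend on $M_0$.

*Proof.* We use scales $r=2^j\xi$, and put $r_0=M_0\xi$ and $r_1=M_1\xi$. Let $l(\gamma)$ be the maximal number of disjoint subcurves of $\gamma$ of diameter at least $10\xi$. Let $\Gamma_r(z)$ be the family of dual crossings of $A_r(z)$. Let $\Gamma'_r(z)$ consist of those with $l(\gamma)<(r/r_0)^3$. This last family is empty for $10\xi\le r\le r_0$.

*Step 1: the top scale.* By (6), with probability at least $\varepsilon_0$ the dual crossings between the long sides of a $60r_1\times10r_1$ rectangle cost at most $t$. Each of them crosses one of $q_0$ fixed annuli $A_{r_1}(z)$, where $q_0$ is an absolute constant. Splitting and translation invariance give

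$$P_\delta[\mathcal K(\Gamma_{r_1}(0))\le q_0^2t]\ge\varepsilon_0/q_0 .$$

We now shorten these paths. Group the faces into clusters joined by insulating paths. Given a dual path, contract the clusters, erase the loops, and expand the clusters again. The new path has the same ends, is self-avoiding, and uses no new active bond. It visits each cluster during a single insulating stretch.

For $z\in\xi\mathbb Z^2$, let $j_z$ and $j_z^*$ be the maximal numbers of bond-disjoint active and insulating crossings of $A_\xi(z)$. By (P1) and BK, they have uniform exponential tails. By Menger's theorem, some dual circuit around $A_\xi(z)$ uses only $j_z$ active bonds, so it meets at most $j_z+1$ clusters.

Every crossing of $A_\xi(z)$ by the new path meets this circuit, and thus overlaps one of at most $j_z+1$ stretches. Each stretch overlaps at most $C(j_z^*+1)$ disjoint crossings. Every subcurve of diameter $10\xi$ crosses some $A_\xi(z)$. Consequently the new path contains a member of $\Gamma_{r_1}(0)$ with

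$$l\le C\sum_{z\in\Lambda_{3r_1}(0)}(j_z+1)(j_z^*+1).$$

The right side has mean at most $CM_1^2$. For $M_1$ large compared with $M_0^3$, Markov's inequality and gluing with $q=1$ give

$$P_\delta[\mathcal K(\Gamma'_{r_1}(0))\le q_0^2t]\ge\varepsilon_0/(2q_0).\tag{7}$$

*Step 2: recursion.* Set $t_r=q_0^2t\,(r_1/r)^\tau$, with $\tau$ a large absolute constant, and put

$$g(r)=P_\delta[\mathcal K(\Gamma'_r(0))\le t_r].$$

Suppose that, for all $r\in(r_0,r_1]$ and $Q\in\mathcal Q$, the dual lengthwise crossings of $rQ$ have cost at most $t_{r_0}$ with probability at most $\eta_0$.

A path of $\Gamma'_r(0)$ contains a crossing of the inner quarter $r\le|x|_\infty\le5r/4$ of the annulus. Apply Lemma 2 to this crossing. Either it crosses some $rQ$ lengthwise, or one of its $8^i$ subcurves has $l<(r'/r_0)^3$, where $r'=2^{-i}r$. In the latter case it contains a member of $\Gamma'_{r'}(z)$, with $z\in r'\mathbb Z^2$ within distance $r'$ of the inner quarter.

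The number of families involved is an absolute constant. We choose $2^\tau$ larger than its square, so that splitting applies. The same reasoning applies to the outer quarter $7r/4\le|x|_\infty\le2r$. The small annuli arising from the two quarters are disjoint, hence independent. Therefore

$$g(r)\le|\mathcal Q|\eta_0+C_2\max_{5\le i\le i_0}g(2^{-i}r)^2 ,$$

with $C_2$ absolute.

Take $\varepsilon_1=\min\{\varepsilon_0/(4q_0),1/(2C_2)\}$ and $\eta_0=\varepsilon_1/(2|\mathcal Q|)$. If $M_0\ge10\cdot2^{i_0}$, then $g$ vanishes on the initial scales $2^{-i_0}r_0\le r\le r_0$. Induction gives $g(r_1)\le\varepsilon_1$, contradicting (7). Hence there are $b\in(r_0,r_1]$ and $Q\in\mathcal Q$ such that the dual lengthwise crossings of $bQ$ cost at most $t_{r_0}$ with probability greater than $\eta_0$.

*Step 3: closing the circuit.* Place lattice translates of $bQ$ and of its rotation by $90^\circ$ alternately along $\partial\Lambda_{3b/2}(0)$. Let consecutive centers be closer than a quarter of the difference between the length and the width of $bQ$. Lengthwise crossings of consecutive rectangles then intersect, and together they contain a circuit around $A_b(0)$. The number $q_1$ of rectangles is bounded in terms of $\mathcal Q$ alone. Gluing and the Harris inequality prove the lemma with $\eta=\eta_0^{q_1}$. ∎

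**Lemma 4.** *There are absolute constants $M_1,K,C$ such that (6) implies $P_{\delta/K}(\mathcal D_\ell>Ct)\le\varepsilon_0$ for some $\ell\le C\xi(\delta)$.*

*Proof.* Constants will be chosen in the order $m,M_0,M_1,K$. Take $b$ from Lemma 3, put $\ell=mb$, and divide the $6\ell\times\ell$ rectangle into $6m^2$ tiles $z+[0,b]^2$. Each bond is assigned to one tile in a periodic way.

Couple the sets of active bonds $\omega_0\subset\omega\subset\omega_+$ with parameters $0$, $\delta/K$ and $\delta$. Call the tile at $z$ a *hole* if the dual circuits around $A_b(z)$ cost at most $C_1t$ in $\omega_+$. Let $H$ be the set of holes. For a set $T$ of tiles, let $f_T$ indicate that the long sides are joined by an active path avoiding $T$.

Suppose that $f_H(\omega)=0$, and choose one circuit around each hole. For $m\geq5$, every active path of $\omega$ between the long sides crosses one of these circuits. Their bonds, together with the broken bonds, therefore contain a dual lengthwise crossing. Dual costs are smaller in $\omega$ than in $\omega_+$, so gluing gives $\mathcal D_\ell\le(6m^2)^2C_1t$. It remains to show that $\langle f_H(\omega)\rangle\le\varepsilon_0$.

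*Step 1: the holes dominate independent ones.* Retain each hole by an independent fair coin, as in Ref. [21]. Fix a tile, and prescribe which of the other tiles are retained holes. At most 80 of their annuli overlap that of the fixed tile.

Among these 80, the prescription "not retained" can be enforced by the coin alone. The prescription "retained" is a decreasing event, as is the event that the fixed tile is a hole. Apply the Harris inequality conditionally on the coins and on all bonds outside its annulus. The fixed tile is then a retained hole with conditional probability at least $\eta'=2^{-81}\eta$. Thus $H$ dominates an independent set of tiles of density $\eta'$.

*Step 2: independent holes block a threshold configuration.* Let $\phi(u)=\langle f_T(\omega_0)\rangle$, where $T$ is independent of $\omega_0$ and has density $u$. Regard the bonds and the mark of each tile as one variable. The OSSS inequality [23] states

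$$\mathrm{Var}f\le\sum_i\mathrm{rev}_i\,\mathrm{Inf}_i .$$

Here $\mathrm{rev}_i$ is the probability that a given algorithm determining $f$ reads variable $i$, and $\mathrm{Inf}_i$ is the probability that resampling this variable changes $f$.

Explore, tile by tile, the clusters of a uniformly chosen horizontal line of the tiling. By (P1), $\mathrm{rev}_i\le Cm^{-c}$. Also $\mathrm{Inf}_i\le2P(f_T=1,f_{T\cup\{i\}}=0)$, and Russo's formula gives $\sum_i\mathrm{Inf}_i\le-2\phi'(u)$. Since $1-\phi(u)\ge c$ by (P1), we get $-\phi'\ge cm^c\phi$. Fix $m$ so large that $\phi(\eta')\le\varepsilon_0/2$.

*Step 3: the crossings of $\omega_0$ are nearly independent of $\omega_+$.* Fix $T$ and consider the rectangle with the tiles of $T$ removed. For a bond $e$, let $d\le d'$ be its distances to the boundary and to the corners of this domain. Truncate both at $b/4$ and round them to powers of two. At most $C_mdd'$ bonds have given values of $d$ and $d'$.

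Suppose that $e$ is pivotal for $f_T$. Then it has four alternating arms up to distance of order $d$, and one active arm from $d'$ to $b$. Between $d$ and $d'$ the domain is a half-plane, and there are three alternating arms. Near a free boundary these are the two active arms and an insulating arm separating them. Near a long side they are the two insulating arms and one active arm.

The three events involve disjoint regions. Hence the expected number of bonds pivotal in both $\omega_0$ and $\omega_0^u$ is at most

$$C_m\sum_{d\le d'\le b}dd'\,\pi_d(u)\Big(\frac d{d'}\Big)^2\Big(\frac{d'}b\Big)^c\le C_m\sum_{d\le b}\Big(\frac db\Big)^cd^2\pi_d(u).\tag{8}$$

Two copies of $\omega_0$, conditionally independent given $\omega_+$, are related by resampling with probability $2\delta/(1/2+\delta)\ge\delta$. The covariance of $f_T$ between them is the variance of the conditional mean. By (P3) and (8),

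$$\mathrm{Var}\,\langle f_T(\omega_0)\mid\omega_+\rangle\le C_m(\xi/b)^c\le C_mM_0^{-c}.$$

If $K$ is so large that $b\le\xi(\delta/K)$, the same count applies to a single configuration with parameter in $[0,\delta/K]$, with $\alpha(d)$ replacing $\pi_d$. Russo's formula and (P2) then give

$$\langle f_T(\omega)-f_T(\omega_0)\rangle\le C_m(\delta/K)\,b^2\alpha(b)\le C_mM_1^2/K .$$

Since $H$ is a function of $\omega_+$, summing over its $2^{6m^2}$ possible values gives

$$\langle f_H(\omega)\rangle\le\sum_TP(H=T)\langle f_T(\omega_0)\rangle+C_m\big(M_0^{-c}+M_1^2/K\big).$$

By Steps 1 and 2 the sum is at most $\varepsilon_0/2$. Choose $M_0$ large, which fixes $M_1$, and then choose $K$ large. ∎

*Proof of (5).* First work at parameter $K\delta$, with $t=C'\sigma(K\delta)$. If (6) failed, Lemma 1 would give $\sigma(K\delta)\ge ct$. This is impossible for large $C'$, since $\sigma>0$. So (6) holds, and Lemmas 4 and 1 give the bound on $\mathcal D_r$ at parameter $\delta$.

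Next work at parameter $\delta$, with $t=c'\sigma(\delta/K)$. If (6) held, Lemmas 4 and 1 would give $\sigma(\delta/K)\le Ct$. This is impossible for small $c'$. So (6) fails, and Lemma 1 gives the bound on $\mathcal R_r$. ∎

### C. The upper bound

In this subsection constants may depend on an upper bound for $\lambda_+/\lambda_-\asymp\Theta$. We write $\|\cdot\|_h$ for the $L^h$ norm over configurations, and $C_h$ for any quantity bounded by $Ch^C$.

We take $N$ so large that $n\ge\max\{\xi,1/\lambda_+\}$ and, by Lemma 1, $c\lambda_-\le\langle G\rangle\le C\lambda_+$. We rescale the electromotive force so that $|J|^2=n^2G/\lambda_+$. The task is to bound all moments of

$$X(x)=|J|_{\Lambda_\xi(x)} .$$

By translation invariance, $m_h=\|X(x)\|_h$ does not depend on $x$.

**Local estimates.** Consider scales $r=2^j\xi\le N/100$. Call $(x,r)$ *good* if all $6r\times r$ and $r\times6r$ rectangles in $\Lambda_{6r}(x)$ with corners in $x+r\mathbb Z^2$ have $\mathcal R\le1/\lambda_-$ and $\mathcal D\le\lambda_+$. Let $\rho(x)$ be the smallest scale from which all larger ones are good. By (5),

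$$P(\rho(x)>r)\le Ce^{-cr/\xi}.$$

We work on the event that $\rho(x)\le10^{-4}N$ for all $x$. Its complement has probability at most $CN^2e^{-cn}$, and all rescaled quantities below are at most $N^C$. The complement therefore adds only $C_h/n$ to their $L^h$ norms.

Inside a box, a flow $I$ has a stream function $w$ on the faces. Its jump across a bond is the current in that bond, so it has no jump across broken bonds. Conversely, a function with this property, vanishing outside a box, defines a flow. Call $I$ *harmonic* in a box if it is orthogonal to all flows supported there. The current $J$ is harmonic in every box of side less than $N$.

**Lemma 5.** *Let $(x,r)$ be good and $I\in Z$. Let $S$ be the set of bonds of $\Lambda_{3r}(x)$ not in $\Lambda_r(x)$.*

(a) *On some dual circuit $\gamma$ around $A_r(x)$, the oscillation of $w$ is at most $4\sqrt{\lambda_+}\,|I|_S$.*

(b) *There is $I'\in Z$, equal to $I$ in $\Lambda_r(x)$ and supported in $\Lambda_{3r}(x)$, with $|I'|_S\le C|I|_S$.*

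(c) *If $I$ is harmonic in $\Lambda_{3r}(x)$, then*

$$\mathrm{osc}_{\Lambda_r(x)}w\le4\sqrt{\lambda_+}\,|I|_S,\qquad|I|_{\Lambda_r(x)}\le4\lambda_-^{-1/2}\,\mathrm{osc}_{\Lambda_{4r}(x)}w .$$

*Proof.* Part (a) follows by gluing four rectangles and averaging.

Gluing also gives a random active circuit between $\Lambda_{2r}$ and $\Lambda_{3r}$ of cost at most $16/\lambda_-$. Let $\zeta$ be the probability that it surrounds a given face. Then $\zeta=1$ in $\Lambda_{2r}$ and $\zeta=0$ outside $\Lambda_{3r}$. It has no jump across broken bonds, and $|\nabla\zeta|^2\le16/\lambda_-$.

Normalize $w$ to vanish at a face of $\gamma$, and put $D=\mathrm{osc}_\gamma w$. Let $\tilde w$ equal $w$ inside $\gamma$, and equal $w$ truncated to $[-D,D]$ elsewhere. The flow $I'$ with stream function $\zeta\tilde w$ satisfies $|I'|_S\le|I|_S+D|\nabla\zeta|$. This proves (b).

For (c), test $I$ against $(w-\max_\gamma w)_+$ restricted to the interior of $\gamma$, and do likewise for the minimum. This gives the maximum principle and hence the first inequality. Next test $I$ against $\zeta^2w$. If $w_1,w_2$ are the values on the two sides of a bond, then

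$$\nabla w\,\nabla(\zeta^2w)=[\nabla(\zeta w)]^2-w_1w_2(\nabla\zeta)^2 .$$

Summing over bonds gives the second inequality. ∎

The first inequality of (c) also holds for $J^z$. Indeed, $J^z\in Z$, and it obeys the maximum principle in its own configuration.

Put $U_x=\Lambda_{6\rho(x)}(x)$ and $Y(x)=|J|_{U_x}$. Let $\Pi_z$ be the projection on the orthogonal complement, within $Z$, of the flows vanishing on $B_z$. Thus $J-J^z=\Pi_zJ$. The flow $I-I'$ of Lemma 5(b), taken at scale $\rho(z)$, vanishes on $B_z$. Therefore

$$|\Pi_zI|\le C|I|_{U_z}\quad\text{for all }I\in Z.\tag{9}$$

The relation $(J,J')=0$ gives $|J|^2_{\Lambda_r}\le C|J|^2_S$. Adding $C|J|^2_{\Lambda_r}$ to both sides and iterating over scales gives the hole-filling estimate

$$X(x)\le C(\rho(x)/L)^\beta|J|_{\Lambda_L(x)},\tag{10}$$

with $\beta\in(0,1]$ depending only on the bound for $\Theta$.

We need two probabilistic inequalities. First, if the variables $\rho_z/\xi$ have uniform exponential tails, Hölder's inequality gives

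$$\Big\|\sum_z\mathbf 1\{|z-x|\le C\rho_z\}V_z\Big\|_h\le C_h\max_z\|V_z\|_{2h}.\tag{11}$$

In particular, $\|Y\|_h\le C_hm_{2h}$.

Second, for any function $F$ of the configuration, $h\ge2$ and $\Delta_z=F-F^z$,

$$\|F-\langle F\rangle\|_h\le C_h\Big\|\Big(\sum_z\Delta_z^2\Big)^{1/2}\Big\|_h.\tag{12}$$

To obtain this, reveal the cells one at a time. The martingale increment of $F$ at step $z$ equals that of $\Delta_z$. Then apply Burkholder's square function inequality and the convexity inequality for sums of conditional expectations [24], whose constants are polynomial in $h$.

**Fluctuations of the stream function.** Let $L=T\xi\le10^{-4}N$, with $T\ge2$ a power of two, and let $y\in\Lambda_{4L}(x)$. Let $v$ be the stream function of $J$, and identify a site with the face at its upper right. Put

$$F=\frac{v(y)-v(x)}{\sqrt{\lambda_+}}=(g,J),$$

where $g$ is $\lambda_+^{-1/2}$ times the signed indicator of a fixed dual path from $x$ to $y$ in $\Lambda_{6L}(x)$.

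By symmetry, the mean current vanishes in vertical bonds and equals $\langle G\rangle/(\xi\sqrt{\lambda_+})$ in horizontal ones. Hence $|\langle F\rangle|\le CT$. We claim that, for $h\ge8/\beta$,

$$\|F\|_h\le C_h\big(T+T^{1/h}\ln T\;m_{8h}\big).\tag{13}$$

Let $r_*$ be the smallest scale at least $\max\{6L,\rho(x),\rho(y)\}$, and put $\kappa=\ln(r_*/\xi)$. For $I\in Z$, take the circuits of Lemma 5(a) around $x$ at scales $\rho(x),\dots,r_*$, and around $y$ at scales $\rho(y),\dots,2r_*$.

Consecutive circuits are joined by dual crossings of the rectangles $x+[0,6r]\times[0,r]$, and similarly at $y$. The rectangle at $x$ with $r=r_*$ also joins the two outermost circuits. By averaging, $w$ varies by at most $C\sqrt{\lambda_+}|I|$ on each of these $O(\kappa)$ paths. Thus

$$|(g,I)|\le C\kappa|I|+\lambda_+^{-1/2}\big[\mathrm{osc}_{\Lambda_{2\rho(x)}(x)}w+\mathrm{osc}_{\Lambda_{2\rho(y)}(y)}w\big].\tag{14}$$

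*Cells meeting $U_x\cup U_y$.* Apply (14) to $I=J-J^z$. Bound the oscillations by applying Lemma 5(c) to $J$ and $J^z$ separately. Together with (9), this gives

$$|\Delta_z|\le C\kappa\,[Y(z)+Y(x)+Y(y)].$$

By (11), the sum over these cells has $L^h$ norm at most $C_h\ln T\,m_{8h}$.

*The remaining cells.* Let $Z_0\subset Z$ be the space of flows harmonic in both $U_x$ and $U_y$, and let $W$ be the projection of $g$ on $Z_0$. From $|W|^2=(g,W)$, Eq. (14) and Lemma 5(c), we get $|W|\le C\kappa$.

For $r\ge8r_*$, apply Lemma 5(b) to $W$ at $(x,r)$. The flow $W-W'$ vanishes in $\Lambda_r(x)$, so it lies in $Z_0$ and is orthogonal to $g$. Thus $(W,W-W')=0$. The energy of $W$ outside $\Lambda_{3r}(x)$ is then at most $C$ times its energy in $\Lambda_{3r}(x)\setminus\Lambda_r(x)$. Iterating, and decreasing $\beta$ if necessary, we obtain for all $r$

$$|W|_{\Lambda_r(x)^c}\le C\kappa\,(r_*/r)^\beta.\tag{15}$$

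For the cells now considered, $\Pi_zJ\in Z_0$. So $\Delta_z=(\Pi_zW,\Pi_zJ)$, and (9) gives $|\Delta_z|\le C|W|_{U_z}Y(z)$.

For a cell $B$, let $V(B)$ be the sum of $Y(z)$ over those $z$ for which $U_z$ meets $B$. By (11), $\|V\|_h\le C_hm_{4h}$. Decompose the lattice into dyadic shells around $x$ and use (15):

$$\Big(\sum_z\Delta_z^2\Big)^{1/2}\le C\Big(\sum_B|W|_B^2V(B)^2\Big)^{1/2}\le C\kappa\frac{r_*}L\sum_{j\ge0}2^{-j\beta}\max_{B\cap\Lambda_{2^jL}(x)\ne\emptyset}V(B).$$

The $j$th maximum involves $O(4^jT^2)$ cells, so its $L^{2h}$ norm is at most $C_h(2^jT)^{1/h}m_{8h}$. Also $\|\kappa r_*/L\|_{2h}\le C_h\ln T$. The series converges for $h\ge8/\beta$, and (12) proves (13).

**Closing the estimate.** If $\rho(x)\le L$, Eq. (10) and Lemma 5(c) give

$$X(x)\le C(\rho(x)/L)^\beta\max_y\,[\,|F|+Y(y)\,],$$

where $y$ ranges over the $O(T^2)$ points of $x+\xi\mathbb Z^2$ in $\Lambda_{4L}(x)$. The event $\rho(x)>L$ contributes at most $Ce^{-cT/h}m_{2h}\le C_hT^{-1}m_{2h}$ to $m_h$. Using (13) with exponent $2h$, we find

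$$m_h\le C_h\big(T^2+T^{-\beta/2}m_{16h}\big),\qquad h\ge8/\beta.\tag{16}$$

This also holds when $T\xi>10^{-4}N$, since $X\le n^2$ always.

Given $\epsilon>0$, choose $T$ of order $(C_h/\epsilon)^{2/\beta}$. Then (16) becomes

$$m_h\le C(\epsilon)h^{b_0}+\epsilon\,m_{16h},$$

with $b_0$ independent of $\epsilon$. Take $\epsilon=16^{-b_0}/2$ and iterate. The remainder tends to zero because $X$ is bounded at fixed $N$. We conclude that $m_h\le C_h$, uniformly in $N$.

By (9),

$$G-G^z=\lambda_+n^{-2}|\Pi_zJ|^2\le C\lambda_+n^{-2}Y(z)^2 .$$

There are at most $Cn^2$ cells, so (12) gives

$$\|G-\langle G\rangle\|_h\le C_h\lambda_+/n\le C_h\,(\xi/N)\,\langle G\rangle.\tag{17}$$

### D. The resistance and its exponent

Fix $\delta$, for which $\Theta$ is finite by (2), and write $\bar G=\langle G\rangle$. By (17), the probability that $G<\bar G/2$ decays faster than any power of $N$. If $G>0$, a winding loop of at most $N^2$ bonds gives $G\ge N^{-2}$. In the identity

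$$R=\frac1{\bar G}-\frac{G-\bar G}{\bar G^2}+\frac{(G-\bar G)^2}{\bar G^2G},$$

the last term therefore has conditional $L^2$ norm $O(N^{-2})$. Hence

$$N^2\big(\Sigma_0-\mathrm{Var}\,G/\bar G^2\big)\to0 ,$$

and (4) and (17) prove the Theorem. ∎

For the Corollary, note that $\ln\Theta\ge0$ and that its integral telescopes. By (2) and $\sigma\le1$,

$$\int_\delta^{\delta_0}\ln\Theta(u)\,\frac{du}u\le2\ln K\,\ln\frac1{\sigma(\delta/K)}\le C\ln\frac1\delta .$$

The set where $\Theta>e^{C/\varepsilon}$ thus has upper logarithmic density at most $\varepsilon$. This proves (i).

Suppose that $\chi=\delta^{-k+o(1)}$. The lower bound in (3) gives $\xi^2\le\delta^{-k+o(1)}$. By (i), for small $\delta$ the interval $[\delta,\delta^{1-2\varepsilon}]$ contains a nonexceptional point $\delta_1$. Then

$$\xi(\delta)^2\ge\xi(\delta_1)^2\ge\chi(\delta_1)/C_\varepsilon\ge\delta^{-k(1-2\varepsilon)+o(1)} .$$

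Since $\varepsilon$ is arbitrary, (ii) follows.

Under the hypothesis of (iii), $\Theta$ is bounded. Equation (3) then gives $\chi\asymp\xi^2$, while $\langle R\rangle\asymp\delta^{-\mu}$ for large $N$. ∎

## IV. CONCLUSIONS

The resistance noise of a planar network with random defect generation and recovery has been shown to be governed by the percolation correlation length. Its exponent can only be $k=2\nu$.

The value $\nu=4/3$ is predicted for planar percolation and proved for sites of the triangular lattice [25]. For the square lattice it is taken here as the accepted value; conformal invariance on that lattice has recently been announced [26]. With $\nu=4/3$ and the value $\mu=1.303$ used in Ref. [3],

$$k=8/3,\qquad s=2\nu/\mu\simeq2.05 .$$

The values $k=3.1$ and $s=2.6$ are therefore not the asymptotic exponents of the periodic network. The qualitative conclusion of Ref. [3], that switching noise diverges much faster than flicker noise, is confirmed.

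Three limitations remain. The upper bound is proved for periodic boundary conditions, whereas the simulations used electrodes, for which only the lower bound (4) is proved. Removing the exceptional set in part (i) of the Corollary without further hypotheses would follow from an estimate $\sigma(2\delta)\le C\sigma(\delta)$, which I have not established. Finally, the nonlinear regime, where Joule heating correlates the defects, is not treated.
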